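\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}

\title{Serre's inequality for Grassmannians over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hypersurface of degree $d$ in a Grassmannian over a finite field with $q$ elements. We find the maximum number of rational points of $X$ and classify the extremal hypersurfaces when $d\leq q/32$ and $d$ is smaller than the characteristic. Over prime fields this gives a range of degrees which is linear in $q$ and independent of the Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Serre \cite{Se} and S{\o}rensen \cite{So} proved that a hypersurface of degree $d\leq q$ in $\PP^n$ over $\Fq$ misses at least $(q+1-d)q^{n-1}$ rational points, a value attained by $d$ hyperplanes of a pencil. Homma and Kim \cite{HK} improved this bound for hypersurfaces without $\Fq$-linear components.

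The same problem for the Grassmannian $\GG(\ell,m)$ of $\ell$-dimensional subspaces of $\Fq^m$, in its Pl\"ucker embedding, asks for the minimum distance of the higher order Grassmann codes (see \cite{CJR}). Nogin \cite{N} solved it for $d=1$. The case $d=2$ of the Klein quadric $\GG(2,4)$ belongs to the study of intersections of two quadrics in \cite{EHRS}. Estimates of Lang--Weil type such as \cite{CM} reduce the problem to unions of hyperplane sections, but only when $q$ is at least of order $d^4$.

Here we solve the problem over prime fields for a positive proportion of all the degrees $d\leq q$, simultaneously for all Grassmannians. By duality we may suppose that $2\ell\leq m$. We write $p_I$ for the Pl\"ucker coordinates and $N_q$ for the number of $\Fq$-points.

\begin{thm}\label{main}
Let $2\leq\ell\leq m/2$ and let $X\subset\GG(\ell,m)$ be a hypersurface of degree $d\geq 2$ defined over a field $\Fq$ of characteristic $p$. Assume that $d<p$ and $d\leq q/32$. Then
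$$N_q(X)\leq N_q(\GG(\ell,m))-(q+1-d)\,q^{\ell(m-\ell)-1}\prod_{i=2}^{\ell}(1-q^{-i}).$$
Equality holds if and only if, in a suitable basis of $\Fq^m$, the equation of $X$ is
$$p_I\,p_J\prod_{i=1}^{d-2}(p_I-a_i\,p_J)=0,$$
where $I=\{1,\dots,\ell\}$, $J=\{\ell+1,\dots,2\ell\}$ and the $a_i\in\Fq^*$ are distinct.
\end{thm}

Some hypothesis on the field is needed to go beyond $d=\sqrt q$. Indeed, for every square $q$ the inequality is false in degree $\sqrt q+1$ (Proposition \ref{hermitian}). When $q$ is prime the condition $d<p$ follows from $d\leq q/32$, and we obtain the following

\begin{cor}\label{code}
Let $q$ be a prime, $2\leq d\leq q/32$ and $2\leq\ell\leq m/2$. The code obtained by evaluating the forms of degree $d$ at the $\Fq$-points of $\GG(\ell,m)$ has minimum distance
$$(q+1-d)\,q^{\ell(m-2\ell)}\,|\mathrm{SL}_\ell(\Fq)|,$$
and the number of its words of minimum weight is
$$\frac{q-1}{2}\binom{q-1}{d-2}\,q^{\ell^2}\,N_q(\GG(\ell,m))\,N_q(\GG(\ell,m-\ell)).$$
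\end{cor}

\noindent\textit{Note}. The degrees $q/32<d\leq q$ are not settled here, and the constant $32$ has not been optimized. For $\ell\leq 3$ we average the Homma--Kim bound over the maximal linear subspaces of the Grassmannian, and we control the exceptional subspaces by counting flat points. This use of flat points follows Guth and Katz \cite{GK} and, over prime fields, Ellenberg and Hablicsek \cite{EH}. For $\ell\geq 4$ we glue linear factors by an argument modelled on linearity testing \cite{BLR}.

\section{Notation and preliminary results}

Put $V=\Fq^m$, $n=m-\ell$ and $\GG=\GG(\ell,m)$, and let $k$ be an algebraic closure of $\Fq$. A \emph{form of degree $d$} on $\GG$ is an element of degree $d$ of the homogeneous coordinate ring. Equivalently \cite{DP}, it is a polynomial $F(x_1,\dots,x_\ell)$ on $V^\ell$ which transforms by $\det^d$ under $\mathrm{GL}_\ell$. The coordinate ring is factorial, both over $\Fq$ and over $k$.

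The forms of degree one are the alternating $\ell$-forms on $V$. The kernel $\{x : f(x,\cdot)=0\}$ of such a form $f\neq0$ has codimension $\ell$ if $f$ is decomposable, and codimension at least $\ell+2$ otherwise. A nonzero form, on $\GG$ or on a projective space, is called \emph{split} if it is a product of forms of degree one defined over $\Fq$.

For $x\in V$ we put $F_x=F(x,\cdot)$. If $x\neq 0$, this is a form of degree $d$ on the Grassmannian of $(\ell-1)$-dimensional subspaces of $V/\langle x\rangle$. All probabilities refer to uniform distributions. We denote by $z(F)$ the proportion of rational points at which $F$ vanishes, and we set
$$\pi(F)=\Pr\big(F(x_1,\dots,x_\ell)\neq 0\big),\qquad (x_1,\dots,x_\ell)\in V^\ell,$$
$$\beta=\frac{(q-1)(q+1-d)}{q^2}=1-\frac dq+\frac{d-1}{q^2},\qquad P_\ell=\prod_{i=2}^{\ell}(1-q^{-i}).$$

\begin{rem}\label{reform}
The form $F$ is nonzero at exactly $\pi(F)q^{\ell m}/|\mathrm{GL}_\ell(\Fq)|$ rational points of $\GG$. Hence the inequality of Theorem \ref{main} for $X=\{F=0\}$ reads $\pi(F)\geq\beta P_\ell^2$.
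\end{rem}

If $\ell,n\geq 2$, then $\GG$ contains two families of maximal linear subspaces, which are exchanged by duality. A member of the first is the $\PP^n$ of subspaces containing a given subspace of dimension $\ell-1$. A member of the second is the $\PP^\ell$ of subspaces contained in a given subspace of dimension $\ell+1$.

\begin{prop}\label{null}
Let $F\neq0$ be a form of degree $d<q$ on $\GG$. Then:
\begin{enumerate}
\item[(a)] $\Pr(F_x=0)\leq dq^{-\ell}$;
\item[(b)] for $0\leq j<\ell$, the polynomial $F(x_1,\dots,x_{\ell-j},\cdot)$ is zero with probability at most $d/(q^j(q-1))$;
\item[(c)] $z(F)\leq d/(q-1)$, and $F$ vanishes identically on a proportion at most $d/(q(q-1))$ of the rational members of each family.
\end{enumerate}
\end{prop}

\noindent\textit{Proof.} Since $d<q$, there is a rational subspace $L$ with $F(L)\neq0$. Let $W\supset L$ have dimension $\ell+1$. Then $F$ restricts to a nonzero form on the $\PP^\ell$ of hyperplanes of $W$. Each point $\langle x\rangle\subset W$ with $F_x=0$ gives a linear factor of this form, so there are at most $d$ such points, and none lies in $L$. As there are $(q^n-1)/(q-1)$ choices of $W$, at most $1+d(q^n-1)\leq dq^n$ vectors satisfy $F_x=0$. This is (a), and (b) follows by iteration.

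The polynomial in (b) is zero whenever the chosen vectors are dependent, so conditioning on their independence does not increase the probability. The cases $j=0,1$, together with duality, give (c). \hfill$\square$

\begin{thm}[\cite{HK}]\label{HK}
A hypersurface of degree $t\geq2$ in $\PP^r$, $r\geq 2$, defined over $\Fq$ and without $\Fq$-linear components has at most
$$(t-1)q^{r-1}+tq^{r-2}+\sum_{i=0}^{r-3}q^i$$
rational points.
\end{thm}

For $r=2$ this follows at once by counting on the lines through a rational point of the curve.

\begin{rem}\label{density}
The bound of Theorem \ref{HK} is at most $(t-1)N_q(\PP^{r-1})+q^{r-2}$, and $N_q(\PP^{r-1})/N_q(\PP^r)<1/q$. Thus a nonzero form $g$ of degree $s$ on $\PP^r$ satisfies $z(g)\leq s/q$ if it is split, and $z(g)\leq (s-1)/q+1/q^2$ if it is not.
\end{rem}

By a \emph{chart} we mean the set $M\subset\GG$ of subspaces complementary to a given rational subspace of dimension $n$. We identify $M$ with the space of $\ell\times n$ matrices $Z$. A form of degree $s$ becomes a polynomial of degree at most $s\ell$ on $M$. The lines of $\GG$ through $Z$ are the $Z+t\,a\otimes b$, and the members of the two families through $Z$ are the $Z+a\otimes k^n$ and the $Z+k^\ell\otimes b$.

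For a polynomial $g$ on $M$ and two matrices $A,B$, put
$$H(A,B)=g_A^2\,g_{BB}-2g_A\,g_B\,g_{AB}+g_B^2\,g_{AA},$$
where the subscripts denote directional derivatives. The \emph{flatness polynomials} of $g$ for the first family are the $H(a\otimes u,a\otimes v)\in k[Z,a]$ with $u,v\in k^n$. Those for the second family are the $H(u\otimes b,v\otimes b)\in k[Z,b]$ with $u,v\in k^\ell$. Their degree is at most $3\deg g$. If $g$ restricts to a product of polynomials of degree one on a member of a family, then the flatness polynomials of that family vanish at all the zeros of $g$ on that member.

\begin{prop}\label{flat}
Let $\ell,n\geq 2$ and let $G$ be an absolutely irreducible form of degree $s$ on $\GG$, with $2\leq s<p$. Then one of the two families has the following property: in every chart $M$, the polynomial $g=G|_M$ fails to divide some flatness polynomial of that family.
\end{prop}

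\noindent\textit{Proof.} Let $Y=\{G=0\}$ and fix a chart $M$. The pairs formed by a line of $\GG$ and a point of $Y$ on it make up an irreducible variety, whose dimension is that of the variety of lines. Since $g$ is irreducible, one of its partial derivatives is not divisible by $g$. Hence a general line meets $Y$ in $s$ distinct points, all lying in $M$.

Suppose that $g$ divides all the flatness polynomials of a family. Let $C$ be the geometric generic member of that family. A general plane section of $Y\cap C$ is then a reduced curve of degree $s$ whose tangent line at every smooth point in $M$ has contact of order at least $3$. For an irreducible plane curve other than a line, the general order of contact is $2$ or a power of $p$ \cite[\S1]{SV}, and it does not exceed the degree. Since $s<p$, the plane section is a union of lines. By Bertini's theorem, $Y\cap C$ is a union of hyperplanes.

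This conclusion does not refer to the chart. It is therefore enough to derive a contradiction from the assumption that it holds for both families.

Let $K$ be an algebraic closure of $k(Z)$ and write
$$g(Z+t\,a\otimes b)=g(Z)\prod_{i=1}^s(1+t\,r_i),\qquad r_i\in\overline{K(a,b)}.$$
The $r_i$ are distinct and nonzero. By assumption, each $r_i$ is a linear form in $b$ with coefficients in $\overline{K(a)}$, and also a linear form in $a$ with coefficients in $\overline{K(b)}$. Algebraically independent extensions of an algebraically closed field are linearly disjoint. It follows that $r_i=B_i(a\otimes b)$, where $B_i$ is a linear form on $M$ with coefficients in $K$. The group $\mathrm{Aut}(K/k(Z))$ permutes the $B_i$.

Choose a basis $E_1,\dots,E_N$ of $M(k)$ made of general matrices of rank one, so that $B_1(E_j),\dots,B_s(E_j)$ are distinct and nonzero for each $j$. Let $\xi_1,\dots,\xi_N$ be the corresponding coordinates. As a polynomial in its $j$-th variable, $g$ has the $s$ distinct roots $\xi_j-1/B_i(E_j)$. An automorphism fixes all these roots if and only if it fixes all the $B_i$. So the Galois extension $\Sigma$ of $k(Z)$ generated by these roots is independent of $j$.

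For $S\subset\{1,\dots,N\}$, let $K_S\subset K$ be the compositum of $k(Z)$ with the algebraic closure of $k(\xi_i:i\in S)$. Linear disjointness gives $K_S\cap K_{S'}=K_{S\cap S'}$. We have $\Sigma\subset K_S$ whenever $S$ omits exactly one index, and hence $\Sigma\subset K_\emptyset=k(Z)$. Thus the roots of $g$ in its first variable lie in $k(\xi_2,\dots,\xi_N)$. As $s\geq2$, this contradicts the irreducibility of $g$. \hfill$\square$

\medskip

The remaining results of this section concern split forms. For an alternating $\ell$-form $h$, put
$$b(h)=\Pr\big(h(x_1,\dots,x_{\ell-1},\cdot)=0\big).$$

\begin{prop}\label{bias}
Let $\ell\geq2$, $q\geq 64$ and $h\neq0$. Then $b(h)\leq 1/(q(q-1))$. If $h$ is not decomposable, then $b(h)\leq 4/q^3$.
\end{prop}

\noindent\textit{Proof.} The first bound is Proposition \ref{null}(b). Let $h$ be not decomposable. Choose a basis with $h(e_1,\dots,e_\ell)=1$. After adding vectors of $\langle e_1,\dots,e_\ell\rangle$ to $e_{\ell+1},\dots,e_m$, every coefficient of $h$ with exactly one index greater than $\ell$ is zero. Let $j\geq 2$ be the least positive number of such indices in a nonzero coefficient. Renumbering, we have $h(e_{\ell+1},\dots,e_{\ell+j},e_{j+1},\dots,e_\ell)\neq0$. The $2$-form
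$$h(\cdot,\cdot,e_3+e_{\ell+3},\dots,e_j+e_{\ell+j},e_{j+1},\dots,e_\ell)$$
is nonzero on $\langle e_1,e_2\rangle$ and on $\langle e_{\ell+1},e_{\ell+2}\rangle$, and these planes are orthogonal. So its rank is at least $4$.

Now let $\omega=h(x_1,\dots,x_{\ell-2},\cdot,\cdot)$. By the above, one of the $4\times4$ Pfaffians of $\omega$ is a nonzero form of degree $2$ on $\GG(\ell-2,m)$, or a nonzero constant if $\ell=2$. By Proposition \ref{null}(b),
$$\Pr(\mathrm{rk}\,\omega\leq2)\leq\frac{2}{q-1},\qquad \Pr(\omega=0)\leq\frac{1}{q^2(q-1)}.$$
Since $b(h)$ is the mean value of $q^{-\mathrm{rk}\,\omega}$, we get
$$b(h)\leq \frac{3}{q^2(q-1)}+\frac1{q^4}\leq \frac4{q^3}.\eqno\square$$

\begin{prop}\label{third}
Let $\ell\geq2$ and $q\geq 64$. Let $f,g$ be linearly independent decomposable $\ell$-forms with kernels $A,B$, and let $h\neq0$ be an alternating $\ell$-form. Then
$$\Pr(h=0\mid fg\neq0)\leq\frac1{q-1}.$$
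If $A+B=V$, equality holds if and only if $h=\lambda f+\mu g$ with $\lambda\mu\neq0$.
\end{prop}

\noindent\textit{Proof.} We distinguish three cases.

(i) Let $h=\lambda f+\mu g$. For every $c\in\Fq^*$, some automorphism of $V$ fixes $g$ and multiplies $f$ by $c$. So $f/g$ is uniformly distributed in $\Fq^*$. The probability is $1/(q-1)$ if $\lambda\mu\neq0$, and $0$ otherwise.

(ii) Let $h$ be decomposable, with kernel $D$. Put $V'=A+B$ and $\dim V'=n+j$. Let $L$ be a random subspace complementary to both $A$ and $B$. Then $\dim(L\cap V')=j$. The stabilizer of $A$ and $B$ is transitive on $V\setminus V'$ and on $V'\setminus(A\cup B)$. Hence a vector of these two sets lies in $L$ with probability
$$\frac{q^\ell-q^j}{q^m-q^{n+j}}=q^{-n}\qquad\text{and}\qquad\frac{q^j-1}{q^{n-j}(q^j-1)^2}=\frac{q^{-n}}{1-q^{-j}},$$
respectively. At most $(1-q^{-j})|D\cap V'|$ vectors of $D\cap V'$ lie outside $A$. So the mean number of nonzero vectors in $L\cap D$ is at most $q^{-n}|D|=1$. When $h(L)=0$ there are at least $q-1$ such vectors, and the inequality follows.

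Suppose that $V'=V$ and that equality holds. Then $D\cap A=D\cap B$, and this space has codimension $\ell$ in $D$. A complement of it in $D$ is an admissible $L$ which contributes $q^\ell-1>q-1$ vectors, a contradiction.

(iii) Let $h$ be neither decomposable nor in $\langle f,g\rangle$. The decomposable forms are cut out by quadrics, so at most $2q+1$ points of the plane $\PP\langle f,g,h\rangle$ are decomposable. Fix $x_1,\dots,x_{\ell-1}$ at random, and let $f',g',h'$ be the resulting linear forms in $x_\ell$. By Proposition \ref{bias}, they are dependent with probability at most
$$\frac{2q+1}{q(q-1)}+\frac{4(q^2+q+1)}{q^3}<\frac12.$$
Put $\Delta=(q-1)\Pr(h'=0,\,f'g'\neq0)-\Pr(f'g'\neq0)$, the probabilities being over $x_\ell$. We always have $\Delta\leq q$. If $h'\neq0$ then $\Delta\leq0$, and if $f',g',h'$ are independent then $\Delta=-(q-1)^2/q^3$. The mean value of $\Delta$ is thus at most $4/q^2-(q-1)^2/(2q^3)<0$. This gives the strict inequality. \hfill$\square$

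\begin{prop}\label{split}
Let $q\geq64$, $\ell\geq1$ and let $F$ be a split form of degree $d$, with $2\leq d\leq q$. Then $\pi(F)\geq\beta P_\ell^2$. For $\ell\geq2$, equality holds if and only if $F=0$ is an equation of the type described in Theorem \ref{main}.
\end{prop}

\noindent\textit{Proof.} We use induction on $\ell$. If $\ell=1$ and the first factor is nonzero at $x_1$, each other factor vanishes with conditional probability at most $1/q$. Hence $\pi(F)\geq\beta$.

Let $\ell\geq2$. Suppose first that $F$ has at most one decomposable factor up to scalars. Then
$$\Pr(F_x=0)\leq q^{-\ell}+dq^{-\ell-2}<1-(1-q^{-\ell})^2.$$
Since $\pi(F)$ is the mean value of $\pi(F_x)$, induction gives $\pi(F)>\beta P_\ell^2$.

Otherwise $F=fgh_1\cdots h_{d-2}$, with $f,g$ as in Proposition \ref{third}. Put $\dim(A+B)=n+j$, so that $1\leq j\leq\ell$. In suitable coordinates on the chart $f\neq0$, the form $g$ is a $j\times j$ minor. Therefore $\Pr(fg\neq0)=(1-q^{-1})^2P_\ell P_j$, and
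$$\pi(F)\geq(1-q^{-1})^2P_\ell P_j\Big(1-\frac{d-2}{q-1}\Big)=\beta P_\ell P_j\geq\beta P_\ell^2.$$
Equality means that $j=\ell$ and that, given $fg\neq0$, the events $h_i=0$ are disjoint and have probability $1/(q-1)$. The first condition says that $f=p_I$ and $g=p_J$ in some basis. By Proposition \ref{third}, the second says that the $h_i$ are proportional to forms $f-a_ig$ with distinct $a_i\in\Fq^*$. \hfill$\square$

\section{Proof of Theorem \ref{main}}

Let $X=\{F=0\}$, and note that $q\geq 64$. By Remark \ref{reform} and Proposition \ref{split}, we may assume that $F$ is not split, and we have to show that $\pi(F)>\beta P_\ell^2$. We prove by induction on $\ell$, for all $n\geq\ell$, that
\begin{equation}
\pi(F)\geq\beta P_\ell^2+\sigma_\ell,\tag{$*$}
\end{equation}
where $\sigma_2=1/(16q)$ and $\sigma_\ell=8^{3-\ell}/(16q)$ for $\ell\geq3$.

\medskip

We begin with $\ell\leq3$. Let $G$ be an $\Fq$-irreducible factor of $F$ of degree $s\geq2$.

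\medskip

\noindent\textit{Claim 1.} $\displaystyle z(G)\leq\frac{s-1}{q}+\frac1{q^2}+\frac{s}{q(q-1)}+\frac{27s}{q^2-1}$.

\medskip

\noindent Two coprime polynomials over $k$ in $N$ variables, of degrees $d_1$ and $d_2$, have at most $d_1d_2q^{N-2}$ common zeros in $\Fq^N$. This follows from B\'ezout's inequality and the bound $(\deg W)\,q^{\dim W}$ for the number of rational points of an affine variety $W$ (see \cite[\S2]{CM}). Moreover, every rational point of $\GG$ lies in the same number of charts, so proportions may be estimated chart by chart.

If $G$ is not absolutely irreducible, its rational zeros are common zeros of two distinct conjugate factors of degree at most $s/2$. In this case $z(G)\leq(3s/2)^2/q^2\leq(s-1)/q$.

Let $G$ be absolutely irreducible. Let $C$ be a random rational member of the family given by Proposition \ref{flat}, and let $L$ be a random rational point of $C$. Then $L$ is uniform in $\GG(\Fq)$. Denote by $\varepsilon$ the probability that $G|_C$ is split and $G(L)=0$.

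The pairs $(L,C)$ with $L$ in a given chart are parametrized, $q-1$ times each, by the pairs $(Z,a)$ with $a\neq0$, or by the pairs $(Z,b)$ with $b\neq0$. The pairs counted by $\varepsilon$ are common zeros of $g$ and of a flatness polynomial coprime to $g$. The degrees of these polynomials are at most $3s$ and $9s$. Since $a$ and $b$ have at least two coordinates, we get
$$\varepsilon\leq\frac{27s^2}{q^2-1}.$$

Write $z_C=z(G|_C)$. If $G|_C$ is split, then $z_C\leq s/q$ by Remark \ref{density}, and so
$$z_C\leq\frac{s-1}{q}+\frac{z_C}{s}.$$
If $G|_C$ is nonzero and not split, then $z_C\leq(s-1)/q+1/q^2$. By Proposition \ref{null}(c), $G|_C=0$ with probability at most $s/(q(q-1))$. Taking the mean over $C$, we obtain
$$z(G)\leq\frac{s-1}{q}+\frac1{q^2}+\frac{s}{q(q-1)}+\frac{\varepsilon}{s}.\eqno\text{Q.E.D.}$$

\medskip

By Proposition \ref{null}(c) we have $z(F/G)\leq(d-s)/(q-1)$. Also, $\ell$ random vectors of $V$ are dependent with probability less than $q^{-n}\leq q^{-2}$. Hence $\pi(F)\geq1-z(G)-z(F/G)-q^{-2}$, and Claim 1 gives
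$$\pi(F)-\beta\geq\frac1q-\frac{d}{q(q-1)}-\frac{d+1}{q^2}-\frac{27d}{q^2-1}\geq\frac1q-\frac{30d}{q^2}\geq\frac1{16q}.$$
This proves $(*)$ for $\ell\leq3$.

\medskip

Let now $\ell\geq4$, and let $T$ be the set of vectors $x\in V$ such that $F_x$ is split.

\medskip

\noindent\textit{Claim 2.} $\Pr(x\in T)<2/3$.

\smallskip

\noindent Suppose the contrary. We will show that $F$ is split. Choose $x_0\in T$ for which the number $r$ of non-proportional factors of $F_{x_0}$ is as large as possible, and write
$$F_{x_0}=c\,h_1^{m_1}\cdots h_r^{m_r}.$$
Call $x$ \emph{good} if $x\in T$ and the forms $h_i(x,\cdot)$ are nonzero and pairwise non-proportional. A vector of $T$ which is not good lies in the kernel of a nonzero combination of at most two of the $h_i$. There are at most $d^2q$ such combinations up to scalars, and each kernel has codimension at least $\ell-1\geq3$. So the proportion of good vectors is at least $2/3-d^2/q^2>1/2$.

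Let $x$ be good. The form
$$F_x(x_0,\cdot)=c\prod_i\big(-h_i(x,\cdot)\big)^{m_i}$$
has $r$ non-proportional factors. By the choice of $x_0$, they correspond bijectively to the non-proportional factors of $F_x$. Hence there are uniquely determined alternating $(\ell-1)$-forms $h_i^x$ with
$$F_x=c\prod_i(h_i^x)^{m_i},\qquad h_i^x(x_0,\cdot)=-h_i(x,\cdot),\qquad h_i^x(x,\cdot)=0.$$

Fix $i$. Say that a good vector $y$ is \emph{compatible} with the good vector $x$ if $h_i(x,y,\cdot)$ is nonzero and is linearly independent of each $h_j(x,y,\cdot)$ with $j\neq i$. This excludes the kernels of at most $d(q+1)$ nonzero $(\ell-2)$-forms. As $\ell-2\geq2$, the excluded vectors form a proportion at most $d(q+1)/q^2<1/30$ of $V$.

For a compatible $y$, compare the two factorizations of the nonzero form $F(x,y,\cdot)$ which come from $F_x$ and from $F_y$. We find that $h_i^x(y,\cdot)=\lambda h_j^y(x,\cdot)$ for some index $j$ and some scalar $\lambda$. Substituting $x_0$ gives $h_i(x,y,\cdot)=-\lambda h_j(x,y,\cdot)$. So $j=i$ and $\lambda=-1$, that is,
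\begin{equation}
h_i^x(y,\cdot)=-h_i^y(x,\cdot).\tag{$**$}
\end{equation}

Consider a linear relation $\sum_\nu c_\nu x_\nu=0$ among at most six good vectors. The good vectors $y$ compatible with all the $x_\nu$ form a proportion greater than $1/2-6/30>1/q$ of $V$, so they span $V$. By $(**)$ they lie in the kernel of $\sum_\nu c_\nu h_i^{x_\nu}$. Therefore
$$\sum_\nu c_\nu h_i^{x_\nu}=0.$$

Since more than half of the vectors are good, every $v\in V$ is a difference $x-x'$ of good vectors. By what we have just proved, the formula
$$f_i(v,\cdot)=h_i^x-h_i^{x'}$$
does not depend on the choice of $x$ and $x'$, is linear in $v$, and gives $f_i(x,\cdot)=h_i^x$ for good $x$. The coefficients of $f_i(v,v,\cdot)$ are quadratic forms in $v$ which vanish on more than half of $V$, so they are zero. Thus $f_i$ is an alternating $\ell$-form.

The form $R=F-c\prod_if_i^{m_i}$ satisfies $R_x=0$ for every good $x$. By Proposition \ref{null}(a) we get $R=0$, so that $F$ is split, a contradiction. \hfill Q.E.D.

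\medskip

By Claim 2 and Proposition \ref{null}(a), the form $F_x$ is nonzero and not split with probability at least $1/3-dq^{-\ell}\geq1/4$. We apply the inductive hypothesis to these $F_x$, and Proposition \ref{split} to the split ones. This gives
$$\pi(F)\geq(1-dq^{-\ell})\,\beta P_{\ell-1}^2+\frac{\sigma_{\ell-1}}4\geq\beta P_\ell^2+2\sigma_\ell-dq^{-\ell}.$$
Since $dq^{-\ell}\leq q^{1-\ell}/32\leq\sigma_\ell$, we obtain $(*)$. The proof of Theorem \ref{main} is complete. \hfill$\square$

\medskip

The next result shows that the hypothesis on the characteristic cannot be dropped. For $q=p^2$ it concerns the degree $p+1$.

\begin{prop}[$d=\sqrt q+1$]\label{hermitian}
Let $q=r^2$ and $2\leq\ell\leq m/2$. Then $\GG(\ell,m)$ contains a hypersurface of degree $r+1$ whose number of $\Fq$-points exceeds the bound of Theorem \ref{main}.
\end{prop}

\noindent\textit{Proof.} Let $A$ be the $\ell\times2\ell$ matrix of the first $2\ell$ coordinates of $x_1,\dots,x_\ell$. Let $A^{(r)}$ be obtained by raising its entries to the $r$-th power, and put
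$$F=\det\begin{pmatrix}A\\A^{(r)}\end{pmatrix}.$$
By Laplace expansion, $F$ is a form of degree $r+1$ on $\GG$. Write $A=A_0+\theta A_1$, where $\theta\in\Fq\setminus\mathbb{F}_r$ and $A_0,A_1$ have entries in $\mathbb{F}_r$. Then $F\neq0$ exactly when the $2\ell$ rows of $A_0$ and $A_1$ are independent. For $d=r+1$ we have $\beta=(1-r^{-1})(1-r^{-2})$, and hence
$$\pi(F)=\prod_{i=1}^{2\ell}(1-r^{-i})=\beta\prod_{i=2}^{\ell}(1-rq^{-i})(1-q^{-i})<\beta P_\ell^2.\eqno\square$$

\medskip

It remains to deduce Corollary \ref{code}. The minimum distance is given by Theorem \ref{main}, because $|\mathrm{SL}_\ell(\Fq)|=q^{\ell^2-1}P_\ell$. Since $d<q$, distinct forms give distinct words. The only decomposable members of the pencil spanned by $p_I$ and $p_J$ are $p_I$ and $p_J$. So an extremal form is determined by a nonzero scalar, an unordered pair of $\ell$-dimensional subspaces of $V^*$ with zero intersection, and $d-2$ of the other $q-1$ members of the corresponding pencil. Each $\ell$-dimensional subspace has zero intersection with exactly $q^{\ell^2}N_q(\GG(\ell,m-\ell))$ others, and the stated number follows.

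\end{document}
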